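\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\ctree}{ctree}
\DeclareMathOperator{\stretchfam}{stretch}
\DeclareMathOperator{\augment}{augment}
\newcommand{\F}{\mathcal{F}}

\title{Nested Intervals and Universal Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point set is \emph{universal} for the $n$-vertex planar graphs if each of them has a crossing-free straight-line drawing with its vertices in the set. Bannister, Cheng, Devanny, and Eppstein used superpatterns of permutations to show that $n^2/4-\Theta(n)$ points suffice. We prove their theorem, with the same number of points for every $n\ge 3$, by two short inductions. One draws a planar graph from a system of nested intervals, and the other finds the intervals by rounding left endpoints to odd integers. Replacing the second induction by a slightly longer one gives universal point sets of size $O(n\sqrt{\log n}\,2^{\sqrt{2\log_2 n}})$. This simplifies the proof of Gordon's recent almost-linear bound and lowers that bound by a factor of order $\sqrt{\log n}$.
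\end{abstract}

\section{Introduction}

By F\'ary's theorem, straight edges are enough to draw any planar graph without crossings, provided that the vertex positions may be chosen to suit the graph. In the \emph{universal point set problem} the available positions must be fixed in advance, knowing only the number $n$ of vertices, and the goal is to fix as few as possible.

The first upper bounds came from grid drawings. De Fraysseix, Pach, and Pollack~\cite{FPP} and Schnyder~\cite{Sch} showed that $O(n^2)$ points suffice, and Brandenburg~\cite{Bra} reached $4n^2/9+O(n)$. Bannister, Cheng, Devanny, and Eppstein~\cite{BCDE} left the grid and obtained $n^2/4-\Theta(n)$. Their bound stood until 2026, when Gordon~\cite{Gor} built on their method to obtain $O(n\log n\,2^{\sqrt{2\log_2 n}})=n^{1+o(1)}$.

In the other direction, Scheucher, Schrezenmaier, and Steiner~\cite{SSS} proved that $(1.293-o(1))n$ points are necessary. Linear size is attainable for some subclasses: for example, $2n-2$ points suffice for the bipartite planar graphs~\cite{FSSS}.

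The proof of Bannister et al.\ has two parts. The first reduces the problem to finding a short \emph{superpattern}, a permutation containing all $213$-avoiding permutations of length $n-3$. In seven lemmas, it encodes a canonically ordered graph as a permutation, shows that renumbering the vertices by height gives another canonical order, and characterizes the crossing pairs of segments in an exponentially stretched point set. The second part builds a superpattern from a recursively defined matrix, and verifies it with a lemma on submatrices and a case analysis. Gordon keeps the first part. For the second he represents ordered forests by nested intervals, whose lengths he controls through derivative and convexity estimates, treating small trees separately.

In this paper we shorten both parts. For the first, we observe that a new vertex only needs to be higher than its own earlier neighbors, and may be lower than other parts of the drawing. The graph can therefore be drawn one vertex at a time in \emph{any} canonical order, with no renumbering, no crossing criterion, and no permutation patterns. For the second, we let nested intervals share endpoints. A tree with $s$ nodes is allotted a window of length $s$, but the descendants of its root need only length $s-1$. The spare unit lets the root's interval begin at an odd integer, which eliminates half of the roughly $n^2/2$ candidate intervals.

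Specifically, we give proofs of the following bounds:
\begin{itemize}
\item universal point sets of size $n+\lfloor (n-3)^2/4\rfloor$, the exact size obtained in~\cite{BCDE} (Theorem~\ref{thm:main});
\item superpatterns of length $m+\lfloor m^2/4\rfloor$ for the $213$-avoiding permutations of length $m$, also as in~\cite{BCDE} (Corollary~\ref{cor:super}); and
\item universal point sets of size $O(n\sqrt{\log n}\,2^{\sqrt{2\log_2 n}})$ (Theorem~\ref{thm:almost}).
\end{itemize}
The first bound is our main subject, and its proof uses nothing that comes after Theorem~\ref{thm:main}. The only result that we quote without proof is the existence of canonical orders~\cite{FPP}, which both earlier proofs also quote.

Several ingredients are borrowed. The spanning tree, the three extra points, and the exponential stretching are those of Bannister et al., who trace the stretching to Bukh, Matou\v{s}ek, and Nivasch~\cite{BMN} and to Fulek and T\'oth~\cite{FT}. Our quadratic construction is their superpattern, inverted and described in a new way. The use of interval families for this problem, and their conversion to permutations by ranking endpoints, are due to Gordon, as is the layout strategy of Section~\ref{sec:almost}. Growing a drawing beneath a monotone path is the method of de Fraysseix et al., and Fulek and T\'oth noted that their algorithm also works on a stretched grid.

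\section{Preliminaries}

All intervals are closed and bounded, and have positive length. An interval $[a,b]$ \emph{precedes} $[c,d]$ if $b\le c$. An \emph{ordered forest} is a forest of rooted trees in which the children of each node are ordered from left to right. The roots are also ordered, and we regard them as siblings.

\begin{definition}
A \emph{layout} of an ordered forest assigns an interval $I(v)$ to each node $v$ so that
\begin{itemize}
\item $I(u)\subsetneq I(v)$ whenever $u$ is a child of $v$, and
\item $I(u)$ precedes $I(v)$ whenever $u$ is a sibling to the left of $v$.
\end{itemize}
A finite family $\F$ of intervals is \emph{$m$-universal} if every ordered forest with $m$ nodes has a layout by members of $\F$.
\end{definition}

Given two distinct nodes in a layout, either one is an ancestor of the other, or they lie in the subtrees of two siblings and the interval of one precedes that of the other. In particular, distinct nodes have distinct intervals.

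\section{From interval families to universal point sets}
\label{sec:reduction}

We show here that an $(n-3)$-universal family $\F$ gives a universal set of $|\F|+3$ points. Every planar graph with $n\ge3$ vertices is a spanning subgraph of a maximal planar graph, so it is enough to draw a maximal planar graph $G$.

\subsection{Canonical order}

\begin{lemma}[de Fraysseix, Pach, and Pollack~\cite{FPP}]
\label{lem:canonical}
The vertices of $G$ can be numbered $v_1,\dots,v_n$, with $v_1v_2v_n$ a triangle, so that there are paths $P_2=v_1v_2,P_3,\dots,P_n$ from $v_1$ to $v_2$ with the following property. For $3\le k\le n$, the neighbors of $v_k$ among $v_1,\dots,v_{k-1}$ form a subpath $w_1\cdots w_d$ of $P_{k-1}$ with $d\ge2$, and $P_k$ is obtained by replacing this subpath by $w_1v_kw_d$.
\end{lemma}

We list subpaths in the direction from $v_1$ to $v_2$, and write $G_k$ for the subgraph induced by $v_1,\dots,v_k$. In the usual statement of the lemma, $P_k$ appears for $k\ge 3$ as the outer cycle of $G_k$ with the edge $v_1v_2$ removed.

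\begin{definition}
The ordered tree $\ctree(G)$ has root $v_1$. The parent of $v_2$ is $v_1$, and for $k\ge3$ the parent of $v_k$ is the vertex $w_1$ of Lemma~\ref{lem:canonical}. Siblings are ordered from left to right by decreasing index.
\end{definition}

Indices increase from parent to child, so $v_n$ is a leaf. So is $v_2$, because it ends every path $P_k$ and $d\ge2$. The parent of $v_n$ is its neighbor $v_1$, which begins $P_{n-1}$. Thus $v_n$ and $v_2$ are the leftmost and rightmost children of the root.

\subsection{Stretching an interval family}

\begin{definition}
Let $\F$ be a family of $q$ intervals. For $I\in\F$, let $x(I)\in\{1,\dots,q\}$ be its position when $\F$ is sorted by increasing left endpoint, and let $y(I)$ be its position when $\F$ is sorted by decreasing right endpoint. In both orders, ties are broken by putting the longer interval first. The \emph{point of $I$} is $(x(I),q^{y(I)})$, and $\stretchfam(\F)$ is the set of these $q$ points.
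\end{definition}

\begin{lemma}
\label{lem:stretch}
The set $\stretchfam(\F)$ has the following properties.
\begin{enumerate}
\item[(a)] If $I\subsetneq J$, then the point of $I$ is higher than the point of $J$ and to its right.
\item[(b)] If $I$ precedes $J$, then the point of $I$ is higher than the point of $J$ and to its left.
\item[(c)] The highest of any three points is strictly above the line through the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from the two sorted orders. For (c), let $H$ be the height of the second highest point. The line has slope less than $H$ in absolute value, so for $1\le x\le q$ its height is less than $H+(q-1)H=qH$. The highest point has height at least $qH$.
\end{proof}

\subsection{Universal point sets}

\begin{definition}
Given $\F$, choose an interval $[a,b]$ containing all its members. The family $\augment(\F)$ consists of $\F$ and the three intervals $L=[a-1,a]$, $R=[b,b+1]$, and $W=[a-1,b+1]$.
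\end{definition}

\begin{theorem}
\label{thm:reduction}
If $n\ge3$ and $\F$ is $(n-3)$-universal, then $\stretchfam(\augment(\F))$ is a universal point set for the $n$-vertex planar graphs.
\end{theorem}

\begin{proof}
Deleting $v_1$, $v_n$, and $v_2$ from $\ctree(G)$ leaves an ordered forest with $n-3$ nodes. Lay it out in $\F$, and extend this to a layout of $\ctree(G)$ by setting $I(v_1)=W$, $I(v_n)=L$, and $I(v_2)=R$. Place each vertex $v$ at the point of $I(v)$. We prove the following by induction on~$k$:
\begin{quote}
The path $P_k$ runs from left to right, and $G_k$ is drawn without crossings in the region on or vertically below $P_k$.
\end{quote}
For $k=2$ this holds by Lemma~\ref{lem:stretch}(a). Let $k\ge3$, and let $w_1,\dots,w_d$ be the earlier neighbors of $v_k$, which by induction appear from left to right.

We first check that $I(v_k)$ precedes $I(w_i)$ for each $i\ge2$. Since $w_i$ is drawn to the right of $w_1$, Lemma~\ref{lem:stretch}(a,b) leaves two possibilities. One is that $I(w_1)$ precedes $I(w_i)$, and then so does its subinterval $I(v_k)$. The other is that $w_i$ lies in the subtree of a child $u$ of $w_1$. The index of $u$ is then at most that of $w_i$, hence less than $k$. So $v_k$ is a sibling to the left of $u$, and $I(v_k)$ precedes $I(u)\supseteq I(w_i)$.

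As $I(v_k)\subsetneq I(w_1)$, Lemma~\ref{lem:stretch}(a,b) now shows that $v_k$ lies horizontally between $w_1$ and $w_2$ and is higher than every $w_i$. In particular $P_k$ runs from left to right. By Lemma~\ref{lem:stretch}(c), $v_k$ is strictly above every line $w_jw_i$ with $j\ne i$. The segment $v_kw_i$ therefore starts strictly above the edge $w_1w_2$, and passes strictly above each $w_j$ with $1<j<i$. Hence it lies strictly above $P_{k-1}$, except at its endpoint $w_i$.

It follows that each new edge meets the drawing of $G_{k-1}$ only at its own endpoint. The new edges meet each other only at $v_k$, because no three points are collinear. Finally, $P_{k-1}$ lies on or below $P_k$. So does each edge $v_kw_i$ with $1<i<d$, because $w_i$ is below the segment $v_kw_d$. This completes the induction, and the case $k=n$ gives the theorem.
\end{proof}

\section{Interval families of size $m^2/4+\Theta(m)$}
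\label{sec:parity}

\begin{definition}
For $m\ge0$, let
\[
\F_m=\bigl\{[a,a+\tfrac12] : 0\le a<m\bigr\}\ \cup\ \bigl\{[a,b] : 0<a<b\le m,\ a\text{ odd}\bigr\},
\]
where $a$ and $b$ range over the integers.
\end{definition}

\begin{theorem}
\label{thm:parity}
The family $\F_m$ is $m$-universal and has $m+\lfloor m^2/4\rfloor$ members.
\end{theorem}

\begin{proof}
There are $m$ intervals of the first kind and $(m-1)+(m-3)+\cdots=\lfloor m^2/4\rfloor$ of the second.

By induction on $s$, we lay out any ordered forest with $s\ge1$ nodes inside any window $[a,a+s]\subseteq[0,m]$ with $a$ an integer. A single node receives $[a,a+\frac12]$. If there are several trees, cut the window into consecutive windows whose lengths are the sizes of the trees, and lay out each tree in its own window. If there is one tree and $s\ge2$, let $a'$ be whichever of $a$ and $a+1$ is odd. Give the root the interval $[a',a'+s-1]$, and use this same interval as the window for the forest formed by the other $s-1$ nodes.

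A node whose subtree has $t$ nodes receives an interval of length $\max\{t-1,\frac12\}$. This length is strictly increasing in $t$, so each child's interval is a proper subset of its parent's.
\end{proof}

Applying Theorem~\ref{thm:reduction} to $\F_{n-3}$ proves the theorem of Bannister et al.

\begin{theorem}
\label{thm:main}
For every $n\ge3$ there is a set of
\[
n+\lfloor (n-3)^2/4\rfloor=n^2/4-\Theta(n)
\]
points that is universal for the $n$-vertex planar graphs.
\end{theorem}

Although the proof did not need superpatterns, it also recovers their bound for these. A permutation \emph{contains} $\pi$ if one of its subsequences is in the same relative order as $\pi$, and otherwise it \emph{avoids} $\pi$.

\begin{corollary}
\label{cor:super}
If $\F$ is $m$-universal, then the permutation $\sigma$ defined by $\sigma_{x(I)}=y(I)$ for $I\in\F$ contains every $213$-avoiding permutation of length $m$. In particular, there is such a superpattern of length $m+\lfloor m^2/4\rfloor$.
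\end{corollary}

\begin{proof}
For each $213$-avoiding $\pi$ we construct, by induction, an ordered forest such that the points of any of its layouts are in the relative order of $\pi$. The empty permutation corresponds to the empty forest. Otherwise write $\pi=\alpha\,1\,\beta$. Every entry of $\alpha$ exceeds every entry of $\beta$, since $\pi$ avoids $213$. Take the forest for $\alpha$, followed by a tree made by attaching a new root to the forest for $\beta$. By Lemma~\ref{lem:stretch}(a,b), this forest has the required property.
\end{proof}

For example, $\F_3$ gives $\sigma=51342$, the inverse of the superpattern $\mu_3=25341$ of~\cite{BCDE}.

\section{Interval families of almost-linear size}
\label{sec:almost}

Smaller families result from rounding more coarsely for larger trees. Following Gordon~\cite{Gor}, we prescribe one radius for each subtree size, restrict midpoints to an arithmetic progression, and keep a dominant child concentric with its parent. The difference is that our radii are piecewise linear in the subtree size, which reduces each packing estimate to one line. A related distinction between heavy and light subtrees, with a single threshold, appears in~\cite{FT}.

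\begin{definition}
Let $p_j=2^{j(j+1)/2}$ for $j\ge 0$. The \emph{level} of a positive integer $s$, and of a tree with $s$ nodes, is the $j\ge1$ for which $p_{j-1}\le s<p_j$. For this $j$, an \emph{$s$-interval} is an interval whose midpoint is a multiple of $p_j$ and whose radius is
\[
r_s=2^{j+1}s-p_j.
\]
A layout is \emph{regular} if each node whose subtree has $t$ nodes receives a $t$-interval.
\end{definition}

Since $p_j=2^jp_{j-1}\le 2^js$, we have $r_s\ge 2^js$.

\begin{lemma}
\label{lem:levels}
Let $T$ be an ordered tree with $s$ nodes and level $j$. Every $s$-interval is the root interval of a regular layout of $T$. Consequently, $T$ has a regular layout inside every window of length at least $2^{j+2}s-p_j$.
\end{lemma}

\begin{proof}
The second statement follows from the first, because a window of length $2r_s+p_j=2^{j+2}s-p_j$ contains an $s$-interval. We prove the first by induction on $s$. Give the root the prescribed interval. Call the subtree of a child \emph{large} if it has level $j$, and \emph{small} otherwise. By induction, such a subtree with $t$ nodes fits in any window of length $2^{j+2}t-p_j$ if it is large, and in any window of length $2^{j+1}t$ if it is small.
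\begin{description}
\item[Case 1:] No subtree is large (this includes $s=1$). The windows have total length $2^{j+1}(s-1)<2r_s$, so they fit side by side in the root interval.
\item[Case 2:] At least two subtrees are large. The windows have total length at most $2^{j+2}(s-1)-2p_j<2r_s$, and again they fit side by side.
\item[Case 3:] Exactly one subtree is large, and it has $t$ nodes. Lay it out with its root interval concentric with that of $T$, which is possible because $s$ and $t$ have the same level. On each side there remains a margin of length $r_s-r_t=2^{j+1}(s-t)$, enough for the windows of all the small subtrees on that side.\qedhere
\end{description}
\end{proof}

\begin{theorem}
\label{thm:almost}
There are sets of $O(n\sqrt{\log n}\,2^{\sqrt{2\log_2 n}})$ points that are universal for the $n$-vertex planar graphs.
\end{theorem}

\begin{proof}
Let $m=n-3\ge1$ have level $h$, and put $N=2^{h+2}m$. By Lemma~\ref{lem:levels}, the trees of any ordered forest with $m$ nodes have regular layouts side by side in $[0,N]$. So the $s$-intervals in $[0,N]$ with $s\le m$ form an $m$-universal family.

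Fewer than $p_j$ values of $s$ have level $j$, and each has at most $N/p_j$ possible midpoints. The family therefore has at most $hN=h2^{h+2}m$ members. From $p_{h-1}\le m$ we get $(h-1)^2\le h(h-1)\le2\log_2m$, so $h\le1+\sqrt{2\log_2m}$. Now apply Theorem~\ref{thm:reduction}.
\end{proof}

By Corollary~\ref{cor:super}, the same asymptotic bound holds for superpatterns of the $213$-avoiding permutations of length $n$.

\section{Conclusion}

We have derived the $n^2/4-\Theta(n)$ bound for universal point sets from one induction along a canonical order and one parity argument, and an almost-linear bound by changing only the interval family. Two questions remain:
\begin{itemize}
\item How small can an $m$-universal family be? Corollary~\ref{cor:super} and the superpattern lower bound of~\cite{BCDE} show that it needs $\Omega(m\log m)$ members.
\item The geometric step in Theorem~\ref{thm:reduction} compares a vertex only with its neighbors, whereas a layout constrains every pair of vertices. Can the unused freedom lead to smaller universal point sets?
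\end{itemize}

\end{document}
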